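\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Div}{div}
\title{Linear relations among points on very general hypersurfaces and a conjecture of Chen, Lewis and Sheng}
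\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we settle two problems of Chen, Lewis and Sheng on rational equivalence of points. We show that any $2d-4n-1$ points on a very general hypersurface of degree $d$ and dimension $n\ge 2$ are linearly independent in the Chow group, which is the optimal bound they predicted. We prove their conjecture on the set of points equivalent to a given point of a very general complete intersection. We also show that on a very general hypersurface every relation involving fewer than $\lfloor (d-2n)^2/4\rfloor$ points is cut out by a one-cycle of low degree in the ambient space. For $n\geq 2$ and $d\gg n$ this range is optimal up to a factor of about two.
\end{abstract}

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d$, and let $h\in\CH_0(X)$ be the class of its intersection with a line. We call a zero-cycle with rational coefficients a \emph{relation} if its class in $\CH_0(X)\otimes\QQ$ is a multiple of $h$. A linear dependence among the classes of points is a relation of degree zero. An integral curve $W\not\subset X$ in $\PP^{n+1}$ gives the relation $W\cdot X$. Theorems of Voisin \cite{V1,V2}, Fakhruddin \cite{F} and Chen--Lewis--Sheng \cite{CLS} show that a very general $X$ carries no relations with very few points.

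Here we ask when the first relations appear and what they are. We obtain the following.
\begin{enumerate}
\item The exact number of points on a very general hypersurface that are always linearly independent (Theorem \ref{indep}).
\item A proof of the conjecture of Chen, Lewis and Sheng for all complete intersections (Theorem \ref{cls}).
\item A description of all relations with up to about $d^2/4$ points (Theorem \ref{main}). It determines the least degree of a nontrivial rational equivalence, and shows that rational equivalence is a closed condition in low degree (Theorem \ref{applications}).
\end{enumerate}

\subsection{Zero-cycles and $\Gamma$-equivalence}

Fix a smooth connected projective curve $\Gamma$ with two points $0\ne\infty$. Following Roitman \cite{R1}, we write $z\sim_\Gamma 0$ if the zero-cycle $z$ is the difference of the fibres over $0$ and $\infty$ of a one-cycle on $X\times\Gamma$ whose components dominate $\Gamma$. For $\Gamma=\PP^1$ this is rational equivalence. For $p\in X$ put
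$$R_{X,p,\Gamma}=\{q\in X\setminus\{p\} \mid l(p-q)\sim_\Gamma 0 \text{ for some integer } l>0\}.$$
This is a countable union of subvarieties, and its dimension is the largest dimension of a subvariety contained in it.

Let $\kk_0\subset\CC$ be a countable algebraically closed field over which $(\Gamma,0,\infty)$ is defined. We call a complete intersection \emph{very general} if the coefficients of its equations are algebraically independent over $\kk_0$. Throughout, $n\geq1$.

\subsection{Statement of results on independence of points}

Fakhruddin \cite{F} proved that any $k$ points on a very general hypersurface of dimension $n\ge2$ are linearly independent in $\CH_0(X)\otimes\QQ$ once the degree is large. Let $d(k,n)$ be the least degree from which this holds. In projective space his argument gives the independence of $d-2n-1$ points. Chen, Lewis and Sheng state the following expectation in the introduction of \cite{CLS}, where they prove the case $k=2$.

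\begin{qn}\label{question}
Is $d(k,n)=2n+\lceil (k+1)/2\rceil$?
\end{qn}

\begin{thm}\label{indep}
Let $n\ge2$ and $d\ge 2n+1$, and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$. Then any $2d-4n-1$ distinct points of $X$ are linearly independent in $\CH_0(X)\otimes\QQ$, and some $2d-4n$ distinct points are linearly dependent. Hence Question \ref{question} has a positive answer for all $k,n\ge 2$.
\end{thm}

\begin{rem}
The hypothesis $n\ge2$ is needed. On a very general plane curve of degree $d\ge4$, take a flex line $L_1$ and a point $q$ at which it meets $X$ transversally. By Riemann--Hurwitz for the projection from $q$, some line $L_2\neq L_1$ is transversal to $X$ at $q$ and tangent to $X$ elsewhere. Then $(L_1-L_2)\cdot X$ is a dependence among at most $2d-5$ points.
\end{rem}

The second problem is Conjecture 1.4 of \cite{CLS}.

\begin{conj}\label{conj}
Let $X\subset\PP^{n+c}$ be a very general complete intersection of type $(d_1,\dots,d_c)$. Then for every $p\in X$,
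$$\dim R_{X,p,\Gamma}\le 2n-\sum_{j=1}^c(d_j-1).$$
In particular $R_{X,p,\Gamma}$ is empty when the right hand side is negative.
\end{conj}

\begin{thm}\label{cls}
Conjecture \ref{conj} is true.
\end{thm}

For $\sum(d_j-1)\ge 2n+2$ the conjecture is due to Voisin when $\Gamma=\PP^1$, and to \cite{CLS} in general. In the boundary case $\sum(d_j-1)=2n+1$ it is proved for hypersurfaces in \cite{CLS}. Riedl and Yang \cite{RY} proved it for $\Gamma=\PP^1$ outside the boundary case, and in the boundary case up to countably many exceptional points. See also \cite{BP} for the geometry of the positive dimensional orbits. What is new in Theorem \ref{cls} is the boundary case for $c\ge2$, and the case of arbitrary $\Gamma$ below the boundary.

\subsection{Statement of results on relations}

\begin{thm}\label{main}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$, and let $e$ be an integer with $1\le e\le (d-2n)/2$. Let $z$ be a relation whose support has fewer than $e(d-2n-e)$ points. Then
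$$z=\sum_j c_j\,W_j\cdot X,$$
where $c_j\in\QQ$ and the $W_j\not\subset X$ are integral curves with $\sum_j\deg W_j<e$. If $z$ is effective then $c_j\ge0$. If $z$ has integer coefficients and $d\ge 4n+2e-3$, then the $c_j$ are integers.
\end{thm}

The largest value of $e$ covers all relations with fewer than $\lfloor(d-2n)^2/4\rfloor$ points. No bound is imposed on the coefficients of $z$.

The closest earlier result is due to Huang, Kadets and Martin \cite{HKM}. For $d$ large, they show that a subvariety of degree $kd$ of the universal hypersurface which dominates the base is cut out by a family of varieties of degree $k$. Their proof finds a Cayley--Bacharach subset in any effective cycle of class $kh$, and then uses a Galois action on the points. An arbitrary relation carries no such action, and the main work in Theorem \ref{main} is to control its coefficients.

\begin{thm}\label{applications}
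Let $n\ge2$, and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\ge 2n+2$.
\begin{enumerate}
\item If $d\ge4n+5$, the least degree of two distinct rationally equivalent effective zero-cycles on $X$ is $d-\lfloor 3n/2\rfloor-1$.
\item The set of rationally equivalent pairs in $\Sym^kX\times\Sym^kX$ is Zariski closed if $2k<\lfloor(d-2n)^2/4\rfloor$. It is not Zariski closed if $k\ge (d-1)(d-2)/2$.
\end{enumerate}
\end{thm}

The proof of (2) also shows that Theorem \ref{main} fails for relations with $(d-1)(d-2)/2+1$ points, whatever bound is allowed on $\sum\deg W_j$. We do not know the exact threshold.

\subsection{Cayley--Bacharach sets}

\begin{defn}
A finite set $Z\subset\PP^r$ is \emph{Cayley--Bacharach for $\OO(m)$} if there are nonzero constants $\lambda_p$ with $\sum_{p\in Z}\lambda_pA(p)=0$ for all forms $A$ of degree $m$. Here and below we fix a vector representing each point.
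\end{defn}

Equivalently, no form of degree $m$ vanishes at all but one point of $Z$ and not at the remaining one. Products of linear forms show that a nonempty such set has at least $m+2$ points.

The support of a relation is Cayley--Bacharach for $\OO(d-2n-2)$, so a small relation is supported on a curve of low degree (Section 2). More precisely, the coefficients satisfy a linear system with values in decomposable $n$-forms (Section 3). We interpolate the solution along the curve, and use the equations of the curve to show that it is the solution given by the residue theorem (Section 4). Sections 5--7 deduce the remaining theorems.

\section{Small Cayley--Bacharach sets lie on curves}

In this section we prove the following statement. Results of this type are due to Lopez and Pirola \cite{LP} in the plane, to Picoco \cite{Pi} for small $t$, and to Banerjee \cite{B} for $m\gg t$. We need a range that is quadratic in $m$, and we obtain it by the maximal growth method of Bigatti, Geramita and Migliore \cite{BGM}. The last step, which discards isolated points, is as in \cite{B}.

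\begin{prop}\label{CB}
Let $r\ge2$ and $1\le t\le m/2$. Let $Z\subset\PP^r$ be Cayley--Bacharach for $\OO(m)$, with $|Z|<(t+1)(m+1-t)$. Then $Z$ lies on a reduced curve of degree at most $t$.
\end{prop}

We use the theorems of Macaulay and Gotzmann in the following form \cite[Theorems 4.2.10 and 4.3.3]{BH}. Let $(b_l)$ be the Hilbert function of the quotient of a polynomial ring by a homogeneous ideal, and suppose $b_i\le i$. Then $b_{i+1}\le b_i$. If $b_{i+1}=b_i$ and the ideal is generated in degrees $\le i$, then $b_l=b_i$ for all $l\ge i$.

\begin{proof}
Assume $Z\ne\varnothing$. Let $I$ be the ideal of $Z$ and $h_Z$ its Hilbert function. The differences $b_l=h_Z(l)-h_Z(l-1)$ form the Hilbert function of $I$ modulo a general linear form.

Put $j=\lfloor m/2\rfloor$. The forms of degree $j$ and those of degree $m-j$ are orthogonal for the nondegenerate pairing $\sum\lambda_pf(p)g(p)$ on $\CC^Z$. Hence $2h_Z(j)\le|Z|$. If $b_j\ge t+1$, Macaulay's theorem gives $b_l\ge\min(l+1,t+1)$ for $l\le j$, and so
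$$|Z|\ge 2h_Z(j)\ge (t+1)(2j+2-t)\ge(t+1)(m+1-t).$$
Therefore $b_j\le t\le j$. Since $h_Z(m)<|Z|$, we have $b_{m+1}\ge1$. So $b_j,\dots,b_{m+1}$ is a nonincreasing sequence of more than $t$ integers between $1$ and $t$. Thus $b_i=b_{i+1}=s$ for some $i$ with $1\le s\le t\le i\le m$.

Let $J$ be the ideal generated by the elements of $I$ of degree $\le i$, let $V\supseteq Z$ be the scheme it defines, and let $H$ be a general hyperplane. By Gotzmann's theorem the restriction $\bar J$ of $J$ to $H$ has codimension $s$ in each degree $l\ge i$. So $V\cap H$ has length $s$. Hence $V$ has dimension one, and its one-dimensional part has degree at most $t$.

A scheme of length $s$ imposes independent conditions in degrees $\ge s-1$, so $\bar J_l=H^0(\II_{V\cap H/H}(l))$ for $l\ge i$. Thus $H^0(\II_V(l))\to H^0(\II_{V\cap H/H}(l))$ is surjective, and $H^1(\II_V(l-1))\to H^1(\II_V(l))$ is injective, for $l\ge i$. Serre vanishing gives $H^1(\II_V(m))=0$. An isolated point of $V$ can therefore be separated from the rest of $V$ by a form of degree $m$, and so does not belong to $Z$.
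\end{proof}

\section{Preparatory lemmas}

In this section we set up the infinitesimal invariant of a zero-cycle. It goes back to Mumford \cite{M} and Voisin \cite{V1}, and Lemma \ref{trace} is essentially in \cite{F} and \cite[Section 2]{CLS}. The vector fields are those of Clemens, Ein and Voisin \cite{C,E,V2}, used in logarithmic form as in \cite{PR}. We work with derivations of $\CC$ instead of spreading out.

Let $P=\PP^{n+c}$, with homogeneous coordinate ring $S$. Let $X$ be a very general complete intersection with equations $F=(F_1,\dots,F_c)\in E=\bigoplus_jS_{d_j}$, and let $a_1,\dots,a_N$ be their coefficients. Put
$$m=\sum_j(d_j-1)-2n-1,$$
so that $K_X=\OO_X(m+n)$. For a hypersurface, $m=d-2n-2$.

Choose an algebraically closed field $\kk$ with $\kk_0\subset\kk\subset\CC$ such that the $a_i$ form a transcendence basis of $\CC/\kk$. We trivialize $\Omega^N_{\CC/\kk}$ by $da_1\wedge\dots\wedge da_N$. For $G\in E$ let $\partial_G$ be the $\kk$-derivation of $S$ that kills the variables and sends each $a_i$ to the corresponding coefficient of $G$. Thus $\partial_GF=G$.

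On a smooth complex variety $Y$, the $\kk$-derivations of $\OO_Y$ form a vector bundle, with an exact sequence
$$0\to T_Y\to T_{Y/\kk}\to E\otimes\OO_Y\to0.$$
A point $x\in Y(\CC)$ splits this sequence at $x$, by means of the derivations $f\mapsto\partial_G(f(x))$. Let $\pi_x\colon T_{Y/\kk}|_x\to T_xY$ be the resulting projection. Dually, $x$ gives a pullback $x^*$ from forms over $\kk$ to $\Omega^\bullet_{\CC/\kk}$. The kernel of $\pi_x$ kills the functions vanishing at $x$. So for a homogeneous $\kk$-derivation $\xi$ of $S$ and a form $Q$,
\begin{equation}\label{conormal}
\xi(Q)(x)=dQ_x(\pi_x\xi)\qquad\text{whenever } Q(x)=0 .
\end{equation}

Let $F^{(j)}=(0,\dots,F_j,\dots,0)\in E$. Let $U$ be the $\CC$-span of the derivations
$$\ell\,(v-\partial_{v(F)}),\qquad \ell\,\partial_{F^{(j)}},\qquad \ell\,\partial_{\ell'G}-\ell'\,\partial_{\ell G}.$$
Here $\ell,\ell'\in S_1$, $v$ is a $\CC$-linear derivation of $S$ of degree zero, and $G\in\bigoplus_jS_{d_j-1}$. Every $\xi\in U$ satisfies $\xi(F_j)\in(F_j)$. So it defines a section of $T_{P/\kk}(1)$ tangent to each hypersurface $F_j=0$.

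For a line $L$, let $U_L$ be the span of the derivations $v-\partial_{v(F)}$, $\partial_{F^{(j)}}$, and $\partial_G$ with $G|_L=0$.

\begin{lem}\label{generation}
\begin{enumerate}
\item $U$ generates $T_{X/\kk}(1)$. If $c=1$, it also generates $T_{P/\kk}(1)$ on $P\setminus X$.
\item If $\zeta\in U_L$ and $\ell\in S_1$, then $\ell\zeta$ agrees along $L$ with an element of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $T_{P/\kk}=T_P\oplus(E\otimes\OO_P)$, and the fibre of $T_{X/\kk}$ at $p$ consists of the pairs $(v,G)$ with $dF_p(v)+G(p)=0$. At any point $x$, the derivations of the first type give every $v\in T_xP$, and those of the third type span the pairs $(0,G)$ with $G(x)=0$. If $c=1$ and $x\notin X$, the second type gives the remaining direction $(0,F)$. This proves (1).

For (2), only $\zeta=\partial_G$ needs an argument. Write $G=\sum y_iG_i$, where the $y_i$ are the linear equations of $L$, and take $\sum(\ell\,\partial_{y_iG_i}-y_i\,\partial_{\ell G_i})$.
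\end{proof}

Let $\vol_X$ be a nowhere vanishing section of $\Omega^{n+N}_{X/\kk}(-m-n)$. For $p\in X$ define $\theta_p\in\wedge^nU^*$ by
$$\theta_p(\xi_1,\dots,\xi_n)=p^*(\iota_{\xi_1}\cdots\iota_{\xi_n}\vol_X).$$
This is a nonzero $n$-form on $T_pX$ evaluated on $\pi_p\xi_1,\dots,\pi_p\xi_n$. By Lemma \ref{generation} the map $\pi_p\colon U\to T_pX$ is surjective. Let $\Lambda_p\subset U^*$ be the $n$-dimensional space of linear forms that factor through it. Then $\theta_p$ is nonzero and spans $\wedge^n\Lambda_p$.

\begin{defn}
Assume $m\ge0$. A zero-cycle $\sum z_p\,p$ with rational coefficients is \emph{null} if $\sum_pz_pA(p)\,\theta_p=0$ for all $A\in S_m$.
\end{defn}

Evaluating on general $\xi_1,\dots,\xi_n$ shows that the support of a null cycle is Cayley--Bacharach for $\OO(m)$.

\begin{lem}\label{trace}
Let $\kk'$ be an algebraically closed field with $\kk_0\subset\kk'\subset\CC$ and $M=\trdeg(\CC/\kk')<\infty$. If $z\sim_\Gamma0$, then $\sum z_p\,p^*\omega=0$ for all $\omega\in H^0(X,\Omega^M_{X/\kk'})$. In particular, if $m\ge0$ then $z$ is null.
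\end{lem}

\begin{proof}
For a smooth projective complex curve $C$ we have $\Omega^{M+1}_{C/\kk'}=K_C\otimes\Omega^M_{\CC/\kk'}$, so $(M+1)$-forms have residues, and these sum to zero. If $f$ has order $\mu$ at $q$ and $\omega'$ is an $M$-form regular at $q$, then
\begin{equation}\label{residue}
\Res_q\Big(\frac{df}{f}\wedge\omega'\Big)=\mu\cdot q^*\omega'.
\end{equation}
We may assume $z=\varphi_*\psi^*(0-\infty)$, with $\varphi\colon C\to X$ and $\psi\colon C\to\Gamma$ nonconstant. Let $\gamma$ be a one-form on $\Gamma$, defined over $\kk'$, whose only poles are simple poles at $0$ and $\infty$ with residues $1$ and $-1$. By \eqref{residue}, the sum of the residues of $\psi^*\gamma\wedge\varphi^*\omega$ is $\sum z_p\,p^*\omega$. For the last claim take $\kk'=\kk$ and $\omega=A\,\iota_{\xi_1}\cdots\iota_{\xi_n}\vol_X$.
\end{proof}

Now let $W\not\subset X$ be an integral curve in $Y=\{F_2=\dots=F_c=0\}$, where $Y=P$ if $c=1$. Let $\varphi\colon C\to W$ be the normalization and $H=\varphi^*\OO(1)$. Write $\Div\varphi^*F_1=\sum\mu_q\,q$, let $D$ be its support, and let $W\cdot X=\sum\mu_q\,\varphi(q)$. For $q\in C$ let $\epsilon_q$ be the order of vanishing of $d\varphi$ at $q$. For a form $Q$ vanishing on $W$, define
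$$\eta_Q\in U^*\otimes H^0\big(C,(\deg Q+1)H\big),\qquad \eta_Q(\xi)=\varphi^*\xi(Q).$$
By \eqref{conormal}, $\eta_Q(q)\in\Lambda_{\varphi(q)}$ for every $q\in D$.

\begin{lem}\label{log}
There is a section $\alpha\in\wedge^nU^*\otimes H^0(C,K_C(D-mH))$ with
$$\Res_q\alpha=\mu_q\,\theta_{\varphi(q)}\qquad (q\in D).$$
In particular $\alpha$ has no zero on $D$, and $W\cdot X$ is null if $m\ge0$. If $c=1$, then moreover:
\begin{enumerate}
\item $\alpha$ vanishes to order at most $\epsilon_q$ at each $q\notin D$;
\item if $Q_1,\dots,Q_n$ cut out $W$ at its general point, then $\eta_{Q_1}\wedge\dots\wedge\eta_{Q_n}$ is nonzero, and $\alpha$ is this section multiplied by a rational section of a line bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vol_Y$ be a nowhere vanishing section of $\Omega^{n+1+N}_{Y/\kk}(d_1-m-n)$. Then $\vol_Y/F_1$ has a logarithmic pole along $X$, and its residue is a constant multiple of $\vol_X$. The elements of $U$ are tangent to $Y$ and to $X$. So $\iota_{\xi_1}\cdots\iota_{\xi_n}\vol_Y/F_1$ is a section of $\Omega^{N+1}_{Y/\kk}(\log X)(-m)$, and after rescaling $\vol_Y$ its residue is $\iota_{\xi_1}\cdots\iota_{\xi_n}\vol_X$. Define $\alpha(\xi_1,\dots,\xi_n)$ to be its pullback to $C$. The formula for $\Res_q\alpha$ follows from \eqref{residue}. The residue theorem for $A\alpha$, with $A\in S_m$, shows that $W\cdot X$ is null.

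Let $c=1$. By Lemma \ref{generation}, the forms $\iota_{\xi_1}\cdots\iota_{\xi_n}\vol_P/F_1$ generate $\Omega^{N+1}_{P/\kk}(-m)$ off $X$. This sheaf locally contains $dx\wedge da_1\wedge\dots\wedge da_N$ for each affine coordinate $x$, which gives (1). At a general point of $W$, the space $U$ surjects onto the $n$-dimensional quotient $T_{P/\kk}/T_{W/\kk}$. The form $\alpha$ is a top form on this quotient, and the $\eta_{Q_i}$ are a basis of its dual. This gives (2).
\end{proof}

\begin{cor}\label{relnull}
If $c=1$ and $m\ge0$, every relation is null.
\end{cor}

\begin{proof}
A relation differs from a multiple of a line section by a cycle that is zero in $\CH_0(X)\otimes\QQ$. Apply Lemmas \ref{trace} and \ref{log}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $c=1$. The main step is to find all null cycles on a curve of low degree. We will use two classical facts about an integral plane curve of degree $e$ and geometric genus $g$, with normalization $C$. Put $\delta=(e-1)(e-2)/2-g$.
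\begin{itemize}
\item The conductor divisor $\Delta$ on $C$ has degree $2\delta$, lies over the singular points, and satisfies $K_C(\Delta)=\OO_C((e-3)H)$. Every section of $lH$ vanishing on $\Delta$ comes from a form of degree $l$.
\item Such curves form a family of dimension at most $3e+g-1$ \cite{Z}.
\end{itemize}

\begin{prop}\label{curve}
Let $W\subset P$ be a reduced curve of degree $t$ with components $W_j$, and suppose $m\ge2t-1$. Then no $W_j$ lies in $X$, and every null cycle $z$ supported on $W$ equals $\sum c_jW_j\cdot X$ with $c_j\in\QQ$. If $z$ is effective then $c_j\ge0$. If $z$ has integer coefficients and $d\ge4n+2t-1$, then the $c_j$ are integers.
\end{prop}

\begin{proof}
If $W_j\subset X$, the difference of two general hyperplane sections of $W_j$ is a nonzero null cycle with at most $2t\le m+1$ points. This is impossible, so $W\cap X$ is finite.

Choose a linear projection $\rho$ to $\PP^2$, defined over $\QQ$, which is regular on $W$, birational from $W$ to its image, and injective on $W\cap X$. Consider one component, say $W_1$, of degree $e$ and geometric genus $g$. We use the notation of Lemma \ref{log} for $W_1$, and we let $\delta$ and $\Delta$ refer to $\rho(W_1)$. Let $s_\Delta$ be the canonical section of $\OO_C(\Delta)$. Let $A_0\in S_{t-e}$ be the pullback of the equation of the other components of $\rho(W)$, and put $m'=m-t+e$. Note that $m'\ge 2e-1$.

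For $q\in D$ let $w_q\in\QQ$ be the coefficient of $\varphi(q)$ in $z$ divided by its coefficient in $W_1\cdot X$. Call $q\in D$ \emph{good} if it lies outside the support of $\Div A_0+\Delta$. Since $\alpha\neq0$ we have $|D|\ge me-(2g-2)$. So the number of good points is at least
\begin{equation}\label{good}
me-(2g-2)-e(t-e)-2\delta=e(m-t+3)>0.
\end{equation}
We will show that $w_q$ takes a single value on the good points.

\medskip\noindent\emph{Step 1: interpolation.} The form $A_0$ vanishes on the other components of $W$. Since $z$ is null, Lemma \ref{log} gives
$$\sum_{q\in D}w_q\Res_q(A_0A_1\alpha)=0\qquad\text{for all }A_1\in S_{m'}.$$
In particular this holds with $A_1=s_\Delta\sigma$ for every $\sigma\in H^0(C,m'H-\Delta)$. By Serre duality there is a section
$$\beta\in\wedge^nU^*\otimes H^0\big(C,K_C(D+\Delta-m'H)\big)$$
with $\beta(q)=w_q\,(A_0s_\Delta\alpha)(q)$ for all $q\in D$.

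\medskip\noindent\emph{Step 2: $\beta$ is proportional to $\alpha$.} Let $Q$ be a form of degree $e$ vanishing on $W_1$. At $q\in D$ we have $\beta(q)\in\wedge^n\Lambda_{\varphi(q)}$ and $\eta_Q(q)\in\Lambda_{\varphi(q)}$. So $\beta\wedge\eta_Q$ vanishes on $D$, and its components are sections of
$$K_C\big(\Delta-m'H+(e+1)H\big)=\OO_C\big((2e-2-m')H\big).$$
This line bundle has negative degree. Hence $\beta\wedge\eta_Q=0$.

Cones over $W_1$ provide forms $Q_1,\dots,Q_n$ of degree $e$ that cut out $W_1$ at its general point. There $\beta$ must be a multiple of $\eta_{Q_1}\wedge\dots\wedge\eta_{Q_n}$. By Lemma \ref{log}(2),
$$\beta=R\cdot A_0s_\Delta\alpha$$
for a rational function $R$ on $C$. We have $R(q)=w_q$ at every good point. By Lemma \ref{log}(1), the poles of $R$ are bounded by
$$B=\Div A_0+\Delta+\sum_q\epsilon_q\,q.$$
The branch of $\rho(W_1)$ at $q$ has multiplicity at least $\epsilon_q+1$, so it contributes at least $\epsilon_q$ to $\delta$. Therefore $\deg B\le e(t-e)+3\delta$.

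\medskip\noindent\emph{Step 3: $R$ is constant.} We construct an algebraically closed field $K\subset\CC$ over which $C$, $\varphi$, $B$ and $R$ are defined, and bound its transcendence degree over $\QQ$.
\begin{itemize}
\item The curve $\rho(W_1)$, and with it $C$, $H$ and $\Delta$, contributes at most $3e+g-1$.
\item The other $n-1$ coordinates of $\varphi$ are sections of $H$. They contribute at most $(n-1)(e+1)$.
\item The points of $\Div A_0$ contribute at most $e(t-e)$.
\item The function $R\in H^0(C,B)$ contributes at most $e(t-e)+3\delta+1$.
\end{itemize}

Suppose that $R$ is not constant. A good point $q$ is then defined over $K$, because $R(q)\in\QQ$. The other points of $D$ are defined over $K$ by construction. So $\varphi^*F$ lies on a line of $H^0(C,dH)$ defined over $K$.

Put $p_a=g+\delta=(e-1)(e-2)/2$. The restriction map $S_d\to H^0(C,dH)$ has rank at least $de+1-p_a$, as one sees from $\rho(W_1)$. Hence $F$ lies in a subspace of $S_d$ which is defined over $K$ and has codimension at least $de-p_a$. The coefficients of $F$ are algebraically independent, so $de-p_a\le\trdeg(K/\QQ)$. Using $g+3\delta\le3p_a$, we get
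\begin{align*}
de&\le4p_a+3e+(n-1)(e+1)+2e(t-e)\\
&=2et+4-3e+(n-1)(e+1)\ \le\ e(2t+2n-1).
\end{align*}
This contradicts $d=m+2n+2\ge2t+2n+1$. So $R$ is a constant $c_1$, and $c_1=w_q\in\QQ$ for every good $q$.

\medskip\noindent\emph{Step 4: conclusion.} Define $c_j$ in the same way for each component. The null cycle $z'=z-\sum c_jW_j\cdot X$ has coefficient zero at every point that projects to a smooth point of $\rho(W)$. So $\rho$ embeds the support of $z'$ in the singular locus of $\rho(W)$, which is empty if $t=1$. For $t\geq2$ this locus lies in the complete intersection of $\rho(W)$ with a general polar curve, so it imposes independent conditions in every degree $\ge2t-3$. The support of $z'$ is Cayley--Bacharach for $\OO(m)$, so it is empty.

If $z$ is effective then $c_1=w_q\ge0$. If $d\ge4n+2t-1$, the number in \eqref{good} exceeds $de/2$, so some good point has $\mu_q=1$. Then $c_1$ is a coefficient of $z$. The same holds for each $c_j$.
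\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{relnull} the cycle $z$ is null, so its support is Cayley--Bacharach for $\OO(m)$. Put $t=e-1$. Then $t\le m/2$, and the support has fewer than $(t+1)(m+1-t)$ points. If $t=0$ it is empty. Otherwise it lies on a reduced curve of degree at most $t$ by Proposition \ref{CB}, and Proposition \ref{curve} applies.
\end{proof}

\section{Proof of Theorem \ref{cls}}

In this section $c$ is arbitrary. The essential case is $m=0$. There we show that two points with proportional invariants span a line which meets $X$ nowhere else. This step is modelled on Voisin's study of lines meeting a hypersurface in two points \cite{V3}.

Let $L$ be a line with linear equations $y_1,\dots,y_{n+c-1}$. For a homogeneous $\kk$-derivation $\xi$ of $S$, put
$$\nu(\xi)=\big(\xi(y_1)|_L,\dots,\xi(y_{n+c-1})|_L\big).$$
The entries have degree $1$ for $\xi\in U_L$, and degree $2$ for $\xi\in U$.

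\begin{lem}\label{count}
Let $m=0$. Suppose that $L$ meets $X$ in at least two points and that $\nu(U_L)=0$. Then $L$ lies on all but one of the hypersurfaces $F_j=0$, and it meets $X$ in exactly two points.
\end{lem}

\begin{proof}
Consider the linear map $\kappa\colon E\to H^0(\OO_L(1))^{n+c-1}$ given by $\kappa(G)=\nu(\partial_G)$. The hypothesis says that $\kappa$ factors through $E_L=\bigoplus_jH^0(\OO_L(d_j))$, that $\kappa(F^{(j)})=0$, and that $\kappa(v(F))=\nu(v)$. The last identity shows that $\kappa$ is surjective. Since $m=0$, we have $\dim E_L=2n+2c+1$. So the kernel of $\kappa$ on $E_L$ has dimension $3$.

This kernel contains each $F^{(j)}|_L$, and also $v(F)|_L$ for every $v$ preserving $L$. So it contains the tangent space to the orbit of $F|_L$ under $\GL_2\times(\CC^*)^c$. Let $a$ be the number of nonzero forms among the $F_j|_L$, and let $b$ be the number of points of $L$ at which one of these $a$ forms vanishes. The orbit has dimension $a+\min(b,3)$.

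The variety $X$ contains no line, because $\dim E_L$ exceeds the dimension $2(n+c-1)$ of the space of lines. So $a\ge1$, and $b\ge2$ by hypothesis. Hence $a=1$ and $b=2$.
\end{proof}

\begin{lem}\label{two}
Let $m=0$. Let $p\ne q$ be points of $X$ with $\Lambda_p=\Lambda_q$, and let $L$ be the line through them. Then the conclusion of Lemma \ref{count} holds, and every null cycle supported on $L$ is a multiple of $L\cdot X$.
\end{lem}

\begin{proof}
Let $\zeta\in U_L$, and choose $\ell\in S_1$ with $\ell(p)=0\ne\ell(q)$. By Lemma \ref{generation}, some $\xi\in U$ agrees with $\ell\zeta$ along $L$. Then $\pi_p\xi=0$. Since $\Lambda_p=\Lambda_q$, also $\pi_q\xi=0$, and so $\pi_q\zeta=0$. By \eqref{conormal}, $\nu(\zeta)$ vanishes at $q$. By symmetry it vanishes at $p$. Its entries are linear, so $\nu(\zeta)=0$, and Lemma \ref{count} applies.

After renumbering the equations, Lemma \ref{log} shows that $L\cdot X$ is a null cycle with support $\{p,q\}$. Since $\theta_p\ne0$, the null cycles on $\{p,q\}$ form a space of dimension at most one.
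\end{proof}

\begin{proof}[Proof of Theorem \ref{cls}]
The conjectured bound is $-m-1$. Suppose first that $m\ge0$ and $q\in R_{X,p,\Gamma}$. Then $p-q$ is null by Lemma \ref{trace}. A nonzero null cycle has at least $m+2$ points, so $m=0$ and $\theta_p=\theta_q$. By Lemma \ref{two}, $p-q$ is a multiple of $L\cdot X$. This is impossible, since $p-q$ has degree zero.

Now let $s=-m>0$, and suppose that $R_{X,p,\Gamma}$ contains a subvariety of dimension at least $s$. In particular $s\le n$. Let $K$ be generated over $\kk_0$ by the $a_i$ and the affine coordinates of $p$. As $K$ is countable, some $q\in R_{X,p,\Gamma}$ has affine coordinates $u_1,\dots,u_s$ that are algebraically independent over $K$. Extend the $a_i$ to a transcendence basis of $K/\kk_0$, adjoin the $u_i$, and extend to a transcendence basis of $\CC/\kk_0$. Let $\kk'$ be the algebraic closure of the field generated over $\kk_0$ by the basis elements other than the $a_i$ and the $u_i$. Then $\trdeg(\CC/\kk')=N+s$, and $p$ is algebraic over $\kk'(a_1,\dots,a_N)$.

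Let $\XX\subset\PP^{n+c}_{\kk'}\times\mathbb A^N_{\kk'}$ be the universal complete intersection, and let $f\colon X\to\XX$ be the natural map. The bundle $f^*T_\XX$ is the bundle of pairs $(v,G)$ in the proof of Lemma \ref{generation}, so $f^*T_\XX(1)$ is globally generated. Since $K_X=\OO_X(n-s)$, the bundle
$$f^*\Omega^{N+s}_\XX\cong\wedge^{n-s}\big(f^*T_\XX(1)\big)$$
is globally generated too.

Pullback by $f\circ q$ maps $\Omega_\XX$ onto $\Omega_{\CC/\kk'}$, because its image contains the $da_i$ and the $du_i$. Pullback by $f\circ p$ has image of dimension $N$. So some global section of $f^*\Omega_\XX^{N+s}$ gives a form $\omega\in H^0(X,\Omega^{N+s}_{X/\kk'})$ with $q^*\omega\ne0$ and $p^*\omega=0$. This contradicts Lemma \ref{trace}.
\end{proof}

\section{Proof of Theorem \ref{indep}}

From now on $c=1$ and $n\ge2$. We show that a null cycle with at most $2m+3$ points lies on a line, and then that it is a multiple of a line section.

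We use a standard fact about Grassmannians. If three pairwise non-proportional decomposable $n$-vectors are linearly dependent, then the three corresponding $n$-dimensional spaces contain a common subspace of dimension $n-1$, and they span a space of dimension $n+1$.

\begin{lem}\label{three}
If $p,q,r\in X$ are not collinear, then $\Lambda_p\cap\Lambda_q\cap\Lambda_r=0$.
\end{lem}

\begin{proof}
An element $\lambda$ of the intersection comes from a linear form $\lambda_p$ on $T_{X/\kk}|_p$, and it kills every $\xi\in U$ that vanishes at $q$ or at $r$. Let $L$ and $L'$ be the lines $pq$ and $pr$. By Lemma \ref{generation}(2), $\lambda_p$ kills the values at $p$ of $U_L$ and $U_{L'}$. These values span $T_{X/\kk}|_p$, because a form vanishing at $p$ is the sum of a form vanishing on $L$ and a form vanishing on $L'$.
\end{proof}

\begin{prop}\label{collinear}
Let $j\ge0$, and let $Z\subset X$ have at most $2j+3$ points. Suppose there are nonzero constants $\lambda_p$ with $\sum_{p\in Z}\lambda_pA(p)\theta_p=0$ for all $A\in S_j$. Then $Z$ lies on a line.
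\end{prop}

\begin{proof}
We use induction on $j$. Let $j=0$ and $Z=\{p,q,r\}$. Either $\theta_p,\theta_q,\theta_r$ are all proportional, or they are pairwise non-proportional. In both cases $\Lambda_p\cap\Lambda_q\cap\Lambda_r$ has dimension at least $n-1\ge1$, so $Z$ is collinear by Lemma \ref{three}.

Let $j\ge1$, and suppose that $Z$ is not collinear. Let $L$ be a line through two points of $Z$. Multiplying by a general linear form vanishing on $L$ shows that $Z\setminus L$ satisfies the hypotheses for $j-1$. So $Z\setminus L$ lies on a line $L'$. It is nonempty and Cayley--Bacharach for $\OO(j-1)$, so it has at least $j+1\ge2$ points. The same argument applied to $L'$ shows that $Z\setminus L'\subset L$ has at least $j+1$ points.

Fix $p\in Z\setminus L'$ and $q\in Z\setminus L$. Choose $j$ disjoint pairs of other points of $Z$, each with one point in $Z\setminus L'$ and one in $Z\setminus L$. The line through such a pair contains no other point of $Z$. So a product of $j$ linear forms vanishes at these $2j$ points and at no other point of $Z$. The remaining points satisfy the hypotheses for $j=0$.

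If $|Z|=2j+3$, the remaining points are $p$, $q$ and a third point off the line $pq$, which is a contradiction. If $|Z|=2j+2$, we get $\Lambda_p=\Lambda_q$ for every choice of $p$ and $q$. This contradicts Lemma \ref{three}.
\end{proof}

\begin{prop}\label{line}
Let $m\ge0$. A null cycle $z$ with at most $2m+3$ points, supported on a line $L$, is a multiple of $L\cdot X$.
\end{prop}

\begin{proof}
For $m\ge1$ this follows from Proposition \ref{curve}. Let $m=0$. If the support has two points, apply Lemma \ref{two}. So assume that it has three points $p,q,r$. By Lemma \ref{two}, no two of $\theta_p,\theta_q,\theta_r$ are proportional. Hence the null cycles on $\{p,q,r\}$ form a one-dimensional space. As $L\cdot X$ is null, it suffices to show that $D=L\cap X$ has exactly three points.

The space $\Lambda_p+\Lambda_q+\Lambda_r$ has dimension $n+1$. For $\xi\in U$ the entries of $\nu(\xi)$ are quadratic, so they are determined by their values at $p,q,r$. By \eqref{conormal}, these values are given by linear forms in $\Lambda_p+\Lambda_q+\Lambda_r$. Hence $\dim\nu(U)\le n+1$.

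By Lemma \ref{count} there is $\zeta\in U_L$ with $u=\nu(\zeta)\ne0$. Let $x_0,x_1$ be coordinates on $L$. By Lemma \ref{generation}(2), $\nu(U)$ contains $x_0u$ and $x_1u$. So it is spanned by these two vectors and $n-1$ others, say $e_2,\dots,e_n$. Every determinant $\det(\nu(\xi_1),\dots,\nu(\xi_n))$ is therefore a linear form times $\det(u,e_2,\dots,e_n)$.

By Lemma \ref{log}(2), the sections $\alpha(\xi_1,\dots,\xi_n)$ of $K_L(D)$ then lie in the span of $x_0\alpha_0$ and $x_1\alpha_0$, for a single rational section $\alpha_0$. By Lemma \ref{log} they have no common zero. Thus $K_L(D)$ has degree at most one, and $|D|=3$.
\end{proof}

The examples come from the following observation.

\begin{lem}\label{exist}
Let $\Sigma\subset P$ be a finite subscheme defined over $\QQ$, and let $G\in S_d$ vanish on $\Sigma$. If the forms $x_i\,\partial G/\partial x_j$ span $H^0(\OO_\Sigma(d))$, then $X$ contains a projective translate of $\Sigma$.
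\end{lem}

\begin{proof}
The action map $\GL_{n+2}\times H^0(\II_\Sigma(d))\to S_d$ is a submersion at $(1,G)$. So it is dominant. It is defined over $\QQ$, so its image contains $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
If $d=2n+1$, the first claim concerns a single point and is clear. Let $d\ge2n+2$. A dependence among at most $2d-4n-1=2m+3$ points is a nonzero null cycle of degree zero. By Propositions \ref{collinear} and \ref{line} it is a multiple of a line section, which is absurd.

For the second claim, let $L_1$ and $L_2$ be the disjoint coordinate lines with coordinates $(x_0,x_1)$ and $(x_2,x_3)$. Define $\Sigma_1\subset L_1$ by $x_1^{2n+1}=0$ and $\Sigma_2\subset L_2$ by $x_3^{2n+1}=0$. Put
$$G_1=x_0^{d-2n-1}x_1^{2n+1}+\sum_{j=1}^nx_{j+1}\,x_0^{d-2j+1}x_1^{2j-2}.$$
Let $G_2$ be obtained by exchanging $(x_0,x_1)$ with $(x_2,x_3)$, and let $G=G_1+G_2$. The form $G_2$ vanishes to order at least two along $L_1$. So on $\Sigma_1$, with $x_0=1$, the partial derivatives of $G$ include $1,x_1^2,\dots,x_1^{2n}$ up to scalars. Their products with $x_0$ and $x_1$ span $H^0(\OO_{\Sigma_1}(d))$ and vanish on $\Sigma_2$. The same holds with the two lines exchanged, so Lemma \ref{exist} applies to $\Sigma_1\cup\Sigma_2$.

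Thus there are two disjoint lines each having a point of contact of order at least $2n+1$ with $X$. Neither lies in $X$, since $d>2n-1$. Each meets $X$ in at most $d-2n$ points, and the difference of the two line sections is the required dependence.

Finally, $k\le2d-4n-1$ if and only if $d\ge2n+\lceil(k+1)/2\rceil$.
\end{proof}

\section{Proof of Theorem \ref{applications}}

We will use Roitman's theorem \cite{R2} that the torsion of $\CH_0(X)$ is that of the Albanese variety. For $n\ge2$ it shows that $\CH_0(X)$ is torsion free. We will also use that the rationally equivalent pairs form a countable union of closed subsets of $\Sym^kX\times\Sym^kX$ \cite{M,R1}.

\begin{lem}\label{contact}
Let $\mu=\lfloor3n/2\rfloor+1$ and $d\ge2n+2$. There are two distinct lines through a point of $X$ that both have contact of order at least $\mu$ with $X$ at that point. There are no two such lines with contact of order at least $\mu+1$.
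\end{lem}

\begin{proof}
A point with two lines through it depends on $3n+1$ parameters. Contact of order $i\le d$ along both lines imposes $2i-1$ independent conditions on $F$. So $2i-1\le3n+1$, that is, $i\le\mu$.

For existence, use affine coordinates $x,y,z_1,\dots,z_{n-1}$. Define $\Sigma$ by the vanishing of the $z_j$ and of $xy$, $x^\mu$ and $y^\mu$. We apply Lemma \ref{exist} to
$$G=xy+x^\mu+y^\mu+z_1+\sum_{j=2}^{n-1}z_ju_j(x,y).$$
On $\Sigma$ the partial derivatives of $G$ are $y+\mu x^{\mu-1}$, $x+\mu y^{\mu-1}$, $1$ and the $u_j$. The products of the first three with $1,x,y$ span a space containing $x^i$ and $y^i$ for $i=0,1,2,\mu-1$.

There remain $\mu-4=\lfloor3(n-2)/2\rfloor$ consecutive exponents, and $n-2$ polynomials $u_j$ to choose. The pair $x^i+y^{i+1}$, $x^{i+1}+y^i$ provides the powers of $x$ and of $y$ with exponents $i,i+1,i+2$. The single polynomial $x^{i-1}+y^{i-1}$ provides the exponent $i$. Using pairs, and one single polynomial if $n$ is odd, we obtain all of $H^0(\OO_\Sigma)$.
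\end{proof}

\begin{proof}[Proof of Theorem \ref{applications}]
(1) Take $L_1,L_2$ through $p$ as in Lemma \ref{contact}. The cycles $L_i\cdot X-\mu p$ are effective of degree $d-\mu$ and rationally equivalent. They are distinct, because each line meets $X$ in at least $m+2\ge2$ points.

Conversely, let $Z_1\ne Z_2$ be rationally equivalent effective cycles of degree $k\le d-\mu-1$. Then $z=Z_1-Z_2$ has at most $2d-3n-3$ points, and this is less than $3(d-2n-3)$ because $d\ge4n+5$. Apply Theorem \ref{main} with $e=3$. As $z$ has degree zero, we get $z=l\,(L_1-L_2)\cdot X$ for two distinct lines and an integer $l\ge1$. By Lemma \ref{contact}, the common part of $L_1\cdot X$ and $L_2\cdot X$ has degree at most $\mu$. So $k\ge d-\mu$, a contradiction.

(2) Let $2k<\lfloor(d-2n)^2/4\rfloor$. By Theorem \ref{main} and Roitman's theorem, $Z_1$ and $Z_2$ are rationally equivalent if and only if $Z_1-Z_2$ lies in the $\QQ$-span of cycles $W_j\cdot X$, for integral curves $W_j\not\subset X$ of total degree less than $(d-2n)/2$.

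The tuples $(W_j)$ form a bounded family. For given $Z_1,Z_2$ and $(W_j)$, the condition depends only on the pattern of coincidences among the points of all these cycles, listed with multiplicity. There are finitely many patterns. By Chevalley's theorem the set of rationally equivalent pairs is constructible. A constructible set over $\CC$ which is a countable union of closed sets is closed.

Now let $C\subset X$ be a smooth plane section, of genus $g=(d-1)(d-2)/2$, and fix $p_0\in C$. The map $Z\mapsto Z-gp_0$ from $\Sym^gC$ to the Jacobian is birational, and torsion points are dense. So by Roitman's theorem, the cycles $Z$ rationally equivalent to $gp_0$ on $X$ are Zariski dense in $\Sym^gC$. They do not include $p+(g-1)p_0$ for $p\ne p_0$, by Theorem \ref{indep}. Hence they do not form a closed set. Adding $(k-g)p_0$ gives the claim for every $k\ge g$.

The cycles $Z-gp_0$ have at most $g+1$ points. If every relation of that size were cut out by curves of bounded total degree, the constructibility argument above would make this set closed. This proves the statement made after Theorem \ref{applications}.
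\end{proof}

\end{document}
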